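\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{\sffamily Sharp Mixing Times in Loss Networks\\ with Dynamic Alternative Routing}
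\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ links of capacity $K$. Each call ends at rate $1$, and each non-full link gains calls at rate $\alpha K(1+2f(1-f))$, where $f$ is the proportion of full links. For this model of dynamic alternative routing, with $K$ large and fixed, Olesker-Taylor bounded the mixing time above by $C\log n$ when $\alpha<\alpha_c\approx0.937$ or $\alpha>1$, and below by $e^{cn}$ in between.

We replace these bounds by asymptotic formulas, valid as $K,n\to\infty$ at arbitrary relative speeds. For $\alpha<\alpha_c$ there is cutoff at $\frac12\log(nK)$. For $\alpha_c\le\alpha<1$ a term $K^{-1}e^{(\Gamma(\alpha)+o(1))n}$ is added, where $\Gamma$ solves a variational problem for a single queue. For $\alpha\ge1$ there is again cutoff, at an explicit time. When $\alpha>1$, this time is a function of $(\log n)/K$, and it tends to $\log(\alpha/(\alpha-1))$ if $K\gg\log n$.
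\end{abstract}

\begin{quote}\small
\emph{Keywords:} loss network, dynamic alternative routing, cutoff, metastability

\emph{MSC 2020 subject classifications:} 60J27, 60K25, 60K35, 60F10; 90B15
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Model, Main Result and Outline}

\subsection{The Model}

Under dynamic alternative routing, a call which finds its own link full is offered to a random two-link detour. Such a call uses two circuits, so congestion can sustain itself. We study the approximation to this scheme which was suggested by Kelly and analysed by Olesker-Taylor \cite{OT}.

The state space is $\Omega=\{0,\dots,K\}^n$, and $x_j$ is the number of calls on link $j$. Given a \emph{traffic intensity} $\alpha>0$, put
\[
\varphi(x)=\tfrac1n|\{j:x_j=K\}|,\qquad \beta(f)=\alpha\bigl(1+2f(1-f)\bigr),\qquad p(f)=1-1/\beta(f).
\]
Let $x^{j\pm}$ be $x$ with a call added to or removed from link $j$; if this is impossible, then $x^{j\pm}=x$. The \emph{network} is the Markov chain $(X^t)_{t\ge0}$ with generator
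\[
\cL g(x)=K\beta(\varphi(x))\sum_j\bigl(g(x^{j+})-g(x)\bigr)+\sum_jx_j\bigl(g(x^{j-})-g(x)\bigr).
\]
Write $P_t$ for its semigroup and $\Pi$ for its invariant law, and set
\[
d(t)=\max_x\|P_t(x,\cdot)-\Pi\|_{\TV},\qquad \tmix(\eps)=\inf\{t:d(t)\le\eps\}.
\]

\subsection{The Main Theorem}

Let $\alpha_c=\frac13(5\sqrt{10}-13)$. The main theorem of \cite{OT} concerns large $K$ and then large $n$. It gives $\tmix(\eps)\le C\log n$ for $\alpha\notin[\alpha_c,1]$, and $\tmix(\eps)\ge e^{cn}$ for $\alpha\in(\alpha_c,1)$ and $\eps<\frac12$.

Our formulas need some notation. On $[0,1]$, the cubic $(1-f)\beta(f)$ rises from $\alpha$ to its maximum $\alpha/\alpha_c$ and then falls to $0$. It exceeds $1$ exactly where $p(f)>f$. For $\alpha\ge\alpha_c$, let $f_-\le f_+$ be the smallest and largest solutions in $[0,1]$ of $(1-f)\beta(f)=1$, and put $b_*=\beta(f_+)$. Note that $f_+\ge1-1/\sqrt2$ if and only if $\alpha\ge1$. For $b>1$ define
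\begin{gather*}
\gamma_b=(\sqrt b-1)^2,\qquad m_b(s)=b-(b-1)e^{-s},\qquad s_b=\log(1+b^{-1/2}),\\
I_m(q)=q\log(q/m)-q+m,\qquad V_b(q)=I_b(q)-I_b(1),\\
\Lambda_b(s)=\begin{cases}
\min_{q\in[0,1]}\max\bigl\{I_{m_b(s)}(q),\ 2I_{m_b(s)}(q)-V_b(q)\bigr\}&\text{if }0\le s\le s_b,\\
\Lambda_b(s_b)+2\gamma_b(s-s_b)&\text{if }s\ge s_b.
\end{cases}
\end{gather*}
Since $I_m(q)$ increases in $m\ge1$ when $q\le1$, the map $\Lambda_b$ is an increasing bijection of $[0,\infty)$. Abbreviate $\Lambda=\Lambda_{b_*}$ and $\gamma=\gamma_{b_*}$.

\begin{mainthm}[Mixing Time for All Traffic Intensities]\label{main}
Fix $\alpha>0$ and $\eps\in(0,1)$. Let $\min\{K,n\}\to\infty$, with no relation assumed between $K$ and $n$.
\begin{itemize}
\item \emph{Slow Arrivals.} If $\alpha<\alpha_c$, then, for some $c=c(\alpha)>0$,
\[\tmix(\eps)=\bigl(\tfrac12+O(e^{-cK})\bigr)\log(nK)+O(1).\]
\item \emph{Interim Regime.} If $\alpha_c\le\alpha<1$, then
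\[\tmix(\eps)=\bigl(\tfrac12+o(1)\bigr)\log(nK)+K^{-1}e^{(\Gamma(\alpha)+o(1))n}.\]
Here $\Gamma$ is given by Definition~\ref{def:Gamma}. It vanishes at $\alpha_c$ and is positive and finite on $(\alpha_c,1)$.
\item \emph{Critical Arrivals.} If $\alpha=1$, then
\[\tmix(\eps)=(1+o(1))\Bigl(\frac12\log K+\frac{\log n}{2(2^{1/4}-1)^2K}\Bigr).\]
\item \emph{Fast Arrivals.} If $\alpha>1$, then
\[\tmix(\eps)=(1+o(1))\Bigl(\log\frac{\alpha}{\alpha-1}+\Lambda^{-1}\Bigl(\frac{\log n}K\Bigr)\Bigr).\]
\end{itemize}
\end{mainthm}

\begin{proof}[Proof References]
The first two parts are completed in \S\ref{sec:low:end}, the last in \S\ref{sec:high:end} and the third in \S\ref{sec:one}.
\end{proof}

In particular, there is cutoff whenever $\alpha\notin[\alpha_c,1)$. The errors are uniform, so the theorem covers the setting of \cite{OT}. There it identifies the constant for $\alpha<\alpha_c$ and the exponent for $\alpha_c<\alpha<1$, up to errors which vanish as $K\to\infty$. For $\alpha>1$ it gains a factor $K$: the mixing time is asymptotic to $(\log n)/(2\gamma K)$ when $K\ll\log n$. The theorem also shows that metastability has no first-order effect on mixing once $K\ge e^{(\Gamma(\alpha)+\eta)n}$ for a fixed $\eta>0$.

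We have no closed form for $\Gamma$, and at the single point $\alpha=\alpha_c$ we do not identify the factor $e^{o(n)}$. Retries, trunk reservation and the model with graph structure are not treated.

\subsection{Outline of Proof}

We compute the effect of one extra call exactly, by a \emph{tangent process} (\S\ref{sec:tangent}). This is a signed mass on the links. It decays at rate $1$, and when a link fills, a multiple of its mass is spread evenly over the non-full links. The gradient of the semigroup is bounded in $\ell^2$, not only in $\ell^\infty$, and this is the source of the factors $\frac12$.

With low blocking, links rarely fill and the tangent process contracts at rate almost $1$. With high blocking, links fill at rate of order $K$. We show that the mass so recycled is subcritical, even after weighting by $e^{\gamma Kt}$. What remains is carried by links which have not yet filled. At time $\log\frac\alpha{\alpha-1}+s$, with $s\le s_{b_*}$, about $ne^{-KI}$ of these have load near $qK$, against $ne^{-KV}$ links in equilibrium. They can be detected if $ne^{-KI}$ exceeds both $1$ and $(ne^{-KV})^{1/2}$. This explains the form of $\Lambda$.

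In the interim regime we must find the time needed to leave high blocking. The main step reduces this to a large deviation problem on a bounded time interval, uniformly in $K$.

\section{Previous Work and Comparison}

Gibbens, Hunt and Kelly \cite{GHK} derived the limiting differential equation for an exchangeable model and observed its bistability. Crametz and Hunt \cite{CH} obtained the same equation on the complete graph. Martirosyan and Robert \cite{MR} proved that it has three equilibria for large $K$ and suitable loads. They also studied its $K\to\infty$ limit, a nonlinear $M/M/1$ queue, which is the flow of our \S\ref{sec:flow}. Brightwell and Luczak \cite{BL} proved rapid mixing on the complete graph for very small and very large arrival rates. The closest work is \cite{OT}. From it we take the method of repeatedly comparing the network with independent Erlang links.

There is a general theory for mean-field chains of fixed dimension; see Barbour, Brightwell and Luczak \cite{BBL} for cutoff near a stable fixed point, and Yasodharan and Sundaresan \cite{YS1} for exponential time scales. Tibi \cite{Tibi} derived exit time estimates for loss networks, assuming an extension of Freidlin--Wentzell theory \cite{FW}. These works keep the single-site state space fixed, whereas ours grows with $K$. Countable state spaces are known to cause real difficulties \cite{YS2}.

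Several of our tools adapt known ideas. The tangent process is an interacting version of the intertwining of Chafa\"i and Joulin \cite{CJ}, and Lemma~\ref{lem:tangent}(c) is a reverse Poincar\'e inequality in the sense of \cite{BGL}. Grouping links by their initial state follows Levin, Luczak and Peres \cite{LLP}. Proposition~\ref{prop:low:lower} uses an approximate eigenfunction, as in Wilson's method \cite{Wil}. The entropy argument in \S\ref{sec:escape:proof} is Csisz\'ar's \cite{Csi}. The heuristic for $\Lambda$ is the Hellinger criterion for product chains; see \cite{CK}.

\section{Preliminaries}

\subsection{Notation and Terminology}

Constants $c,C,A$ may depend on $\alpha$ and on parameters already fixed, but not on $K$, $n$ or the state. We always take $K$ and $n$ large in terms of such parameters. `Whp' means with probability $1-o(1)$, and $o_\delta(1)$ tends to $0$ with $\delta$, uniformly in large $K$ and $n$.

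\emph{Fast time} is time multiplied by $K$. The \emph{vacancy} of link $j$ is $Y_j=K-X_j$. We write $\mu(x)$ for the empirical law of the vacancies and use a bar for averages over links, as in $\bar Y$. For $b>1$ let $\pi_b(y)=(1-1/b)b^{-y}$, $y\ge0$. Distances between laws are in total variation. The \emph{entropy inequalities} are
\begin{equation}\label{eq:ent}
\E_{\sQ}Z\le H(\sQ\,|\,\sP)+\log\E_{\sP}e^Z,\qquad \sQ(F)\log(1/\sP(F))\le H(\sQ\,|\,\sP)+\log2.
\end{equation}

\subsection{Stochastic Domination}

Give each link an independent \emph{noise}, with law $\sP$. In fast time this consists of two unit-intensity Poisson processes: \emph{arrival points} in $\mathbb R_+\times[0,2\alpha]$ and \emph{departure points} in $\mathbb R_+\times[0,1]$. At \emph{intensity} $b$, an arrival point with mark at most $b$ is \emph{offered}, and it adds a call unless the link is full. A departure point with mark at most $x_j/K$ removes a call.

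Intensity $\beta(\varphi(X))$ gives the network. A deterministic intensity $b(t)$ gives an \emph{Erlang system}, whose links evolve independently. Write $\cQ_b$ for the real-time generator of one Erlang link. The case $K=\infty$ of the vacancy is called the \emph{queue}: it rises at every departure point and, if positive, falls at every offered arrival. The queue is at least the vacancy of the corresponding link. We also use \emph{uncapped} links, which have arrival rate $Kb(t)$ and no capacity limit. These preserve Poisson laws, the mean $Km(t)$ obeying $\dot m=b-m$.

The construction is monotone in the initial load and in the intensity. So if $L$ and $U$ are Erlang systems, then $L\le X\le U$ persists for as long as their intensities bracket $\beta([\varphi(L),\varphi(U)])$. One side may be dropped, on replacing that end of the interval by $0$ or $1$.

\begin{lem}\label{lem:conc}
Fix $\eta>0$ and a set of loads. In an Erlang system with independent initial loads, the proportion of links with load in this set stays within $\eta$ of its mean, throughout a given interval of fast length $T$, with probability at least $1-C(1+T)e^{-cn}$.
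\end{lem}

\begin{proof}
Apply Hoeffding's inequality on a grid of small constant mesh. Each cell contains at most $\eta n/3$ noise points, except with probability $e^{-cn}$.
\end{proof}

\begin{lem}\label{lem:link}
The following hold in fast time.
\begin{enumerate}
\item[(a)] Fix $A$. Whp, uniformly in the common initial value and intensity, the vacancy of a link and the queue agree at all times in $[0,A]$ at which either is at most $A$.
\item[(b)] At constant intensity $b>1$, a link is reversible for the weights $\varpi_b(k)=\prod_{l=k+1}^K\frac l{bK}\le b^{k-K}$. Its stationary vacancy is stochastically smaller than $\pi_b$ and converges to $\pi_b$. The time $T$ for the vacancy, or the queue, to reach $0$ from $y$ satisfies $\E T\le y/(b-1)$ and $\E e^{\gamma_bT}\le b^{y/2}$.
\item[(c)] Once it has been full, a link dominates every link with the same noise and no larger intensity.
\end{enumerate}
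\end{lem}

\begin{proof}
In (a), whp the two coincide if they start below $\sqrt K$, and neither comes down to $A$ otherwise. In (b), use detailed balance and the supermartingales $Y^t+(b-1)t$ and $e^{\gamma_bt}b^{Y^t/2}$, stopped at $T$. Part (c) is monotonicity.
\end{proof}

In particular, at constant intensity $b>1$ the queue started from $0$ converges to $\pi_b$ exponentially fast. For every $b$, its probability of being at $0$ decreases to $(1-1/b)_+$.

\subsection{The Mean-Field Flow}\label{sec:flow}

Here $\alpha\le1$ and times are fast. Let $Q_b$ be the generator of the queue. The \emph{flow} is the solution of
\[
\dot\mu_t=\mu_tQ_{\beta(f(t))},\qquad f(t)=\mu_t(0),
\]
which is a Lipschitz equation on the probability vectors in $\ell^1$.

\begin{lem}\label{lem:lln}
Fix $A$ and $\delta>0$, and start the flow from $\mu(X^0)$. With probability at least $1-e^{-cn}$, we have $|\mu(X^t)[0,y]-\mu_t[0,y]|\le\delta$ for all $t,y\le A$.
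\end{lem}

\begin{proof}
Start $L$ and $U$ from $X^0$ with intensities $\beta(f(t))\mp\eta e^{4t}$, where $\eta$ is small. By Lemma~\ref{lem:link}(a), the means of $\mu(L^t)[0,y]$ and $\mu(U^t)[0,y]$ are within $\frac14\eta e^{4t}+o(1)$ of $\mu_t[0,y]$. By Lemma~\ref{lem:conc}, their values are within $\frac12\eta e^{4t}$ of it. Since $|\beta'|\le2$, this keeps $L\le X\le U$.
\end{proof}

When $\alpha<1$, fix $r\in(\alpha,1)$ and any $\eps_0\in(0,\frac14)$ with $\alpha':=\beta(2\eps_0)<r$. Put
\[
\Psi(x)=\tfrac1n\textstyle\sum_jr^{K-x_j}\ge\varphi(x),\qquad \fS=\{x:\Psi(x)\le\eps_0\}.
\]
These are the \emph{low-blocking} states. Call a law $\mu$ \emph{low} if $\sum_yr^y\mu(y)\le\eps_0/2$. By Lemma~\ref{lem:lln}, if the flow becomes low in bounded time, then the network hits $\fS$ with probability at least $1-e^{-cn}$.

\begin{lem}\label{lem:descent}
Let $\alpha<1$ and $f_0\in(0,\frac12]$, with $p(f)<f$ on $[0,f_0]$. There is an $A$ such that $\mu_A$ is low for every flow which has $\beta(f(t))\le\beta(f_0)$ on $[0,A]$.
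\end{lem}

\begin{proof}
Set $f_{j+1}=p(f_j)_++\eta$. For small $\eta$, this sequence decreases to $\eta$ in finitely many steps, and $\beta(\eta)<1$. If $\beta(f)\le\beta(f_j)$ on $[t-A',t]$ with $A'$ large, then comparison with the queue started from $0$ gives $f(t)\le f_{j+1}$. Hence $f\le f_j$ on $[jA',A]$ for $j\ge1$. Finally, the queue with intensity $\beta(\eta)$ drifts to infinity.
\end{proof}

\subsection{The Tangent Process}\label{sec:tangent}

Let $\nabla_ig(x)=g(x^{i+})-g(x)$, and write $\|\cdot\|$ for the Euclidean norm. Let $u^0\in\mathbb R^n$ vanish on the full links of $X^0$. Between the times at which links fill, let $\dot u=-u$. When link $i$ fills from a state $x$, add $\vartheta(x)u_i$ to every link which is still non-full, and then set $u_i=0$. Here
\[
\vartheta(x)=\beta(\varphi(x)+\tfrac1n)/\beta(\varphi(x))-1,\qquad\text{so}\qquad|\vartheta|\le2/n.
\]

\begin{lem}\label{lem:tangent}
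Let $h:\Omega\to[0,1]$ and $T>0$.
\begin{enumerate}
\item[(a)] The process $\langle u^t,\nabla P_{T-t}h(X^t)\rangle$ is a martingale on $[0,T]$.
\item[(b)] Fillings contribute at most $CKn^{-1}|\{i:X_i=K-1\}|\,\|u\|^2$ to the drift of $\|u\|^2$. In particular, $\E\|u^t\|^2\le e^{CKt}\|u^0\|^2$.
\item[(c)] We have $\alpha K\,\E\int_0^T\|\nabla P_{T-t}h(X^t)\|^2dt\le1$, and $\|\nabla P_{1/K}h(x)\|\le C$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu=K\beta(\varphi)$. The operators $\nabla_j$ commute. Using this for the arrival terms, and expanding the departure term of link $i$, we find for $x_i<K$ that
\[
\nabla_i\cL g(x)=\cL\nabla_ig(x)-\nabla_ig(x)+\nabla_i\nu(x)\textstyle\sum_j\nabla_jg(x^{i+}).
\]
Now $\nabla_i\nu=\nu\vartheta\mathbf 1\{x_i=K-1\}$, and $\nabla_jg$ vanishes when $j$ is full. So the last two terms are exactly those produced by the decay and by the jumps of $u$. This proves (a).

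Let $S=\{i:x_i=K-1\}$. For $n\ge8$, the contribution in (b) is at most
\[
\nu\sum_{i\in S}\bigl(-u_i^2+2|\vartheta u_i|\|u\|_1+n\vartheta^2u_i^2\bigr)
\le\nu\bigl(-\tfrac12\|u_S\|^2+4\sqrt{|S|/n}\,\|u_S\|\|u\|\bigr)\le8\nu\tfrac{|S|}n\|u\|^2.
\]

The first expression in (c) is at most the expected quadratic variation of the martingale $P_{T-t}h(X^t)$, which is at most $1$. For the second bound, take $T=1/K$, average (a) over $t\in[0,T]$, and apply Cauchy--Schwarz with (b) and the first bound.
\end{proof}

\subsection{Lower Bounds via Pairs of Links}

Fix disjoint pairs $(i,i')$ of links and an antisymmetric function $a$ of two loads. Put $a_i=a(X_i^t,X_{i'}^t)$. A pair has \emph{met} if its two loads were equal at some time in $[0,t]$. Let $R$ be the sum of $a_i$ over the pairs which have not met.

\begin{lem}\label{lem:pairs}
For all $x$ and $z>0$, we have $d(t)\ge\P_x\bigl(R\ge2z(1+\sum_ia_i^2)^{1/2}\bigr)-2z^{-2}$.
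\end{lem}

\begin{proof}
Exchanging the paths of $i$ and $i'$ after their first meeting preserves the law of the network, by symmetry and the strong Markov property. Hence, given $R$, all the $|a_i|$ and the set of pairs which have met, those pairs have independent uniform signs. Under the exchangeable law $\Pi$, all pairs do. Test the event $\sum_ia_i\ge z(1+\sum_ia_i^2)^{1/2}$, using Chebyshev's inequality under both laws.
\end{proof}

\section{Escape Time in Interim Regime: $\alpha_c\le\alpha<1$}

All times in this section are fast, and $\tau$ is the hitting time of $\fS$. Put $\pi_\pm=\pi_{\beta(f_\pm)}$ and
\[
\fN_\eps=\{\mu:\mu[0,y]\le\pi_-[0,y]+\eps\text{ for all }y\}.
\]

\begin{defn}\label{def:Gamma}
Consider a step function $f:[0,T]\to[0,1]$, for some $T\ge0$, and a joint law $\sQ$ of an initial value and a noise, with first marginal $\pi_+$. Let $Y$ be the queue with intensity $\beta(f(t))$. The pair $(f,\sQ)$ is an \emph{$\eps$-escape} if
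\[
\int_0^T\bigl(\sQ(Y^t=0)-f(t)\bigr)^2dt\le\eps^2\qquad\text{and}\qquad \sQ(Y^T\in\cdot)\in\fN_\eps.
\]
Let $\Gamma_\eps$ be the infimum of $H(\sQ\,|\,\pi_+\otimes\sP)$ over all $\eps$-escapes, and let $\Gamma=\Gamma(\alpha)=\sup_{\eps>0}\Gamma_\eps$.
\end{defn}

Taking $T=0$ shows that $\Gamma(\alpha_c)=0$. The aim of this section is the following theorem.

\begin{thm}\label{thm:escape}
We have $\Gamma<\infty$, and $\Gamma>0$ if $\alpha>\alpha_c$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] For all $\eta>0$, we have $\max_x\P_x(\tau>CK+e^{(\Gamma+\eta)n})\to0$.
\item[(b)] If $0<a<\Gamma$ and $\eps_0$ is small enough, then $\min_x\P_x(\tau\le e^{an}/n)\to0$.
\end{enumerate}
\end{thm}

\subsection{Behaviour of the Flow}

We first show that the flow cannot keep oscillating.

\begin{lem}\label{lem:flat}
Every flow satisfies $\int_0^\infty\dot f(t)^2dt\le10$.
\end{lem}

\begin{proof}
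For $t>0$ all entries of $\mu=\mu_t$ are positive. Let $\mu'(y)=\mu(y+1)$ and $\beta=\beta(f(t))$. Then $\dot f=\beta\mu(1)-\mu(0)$ and $\dot\mu'=\mu'Q_\beta-\dot f\delta_0$. By the AM--GM inequality, the vector $g=\sqrt{\mu\mu'}$ satisfies
\[
\dot g\ge gQ_\beta-\tfrac12\dot f\sqrt{\mu(0)/\mu(1)}\,\delta_0
\]
entrywise. Integrate in time and sum over $y$. It follows that $2\sum_yg(y)+\int_0^f\sqrt{\beta(v)}\,dv$, which lies in $[0,\frac{10}3]$, increases at rate at least
\[
\dot f\Bigl(\sqrt\beta-\sqrt{\mu(0)/\mu(1)}\Bigr)=\frac{\dot f^2}{\sqrt{\mu(1)}\bigl(\sqrt{\beta\mu(1)}+\sqrt{\mu(0)}\bigr)}\ge\frac{\dot f^2}3.\qedhere
\]
\end{proof}

Fix $t$. For a link or a queue, and an integer $j\le t$, let $S_j$ be the number of departure points in $(j,t]$ minus the number of arrivals offered in $(j+1,t]$. Considering the last visit to $0$ gives
\begin{equation}\label{eq:lindley}
Y^t\le\max\{Y^0+S_0,S_1,\dots,S_{\lfloor t\rfloor}\}.
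\end{equation}
If a deterministic intensity has integral at least $b(t-j)-z$ over $[j,t]$, where $b>1$, then
\begin{equation}\label{eq:mgf}
\E\, b^{S_j/2}\le C_ze^{-\gamma_b(t-j)}.
\end{equation}

\begin{lem}\label{lem:flow}
\begin{enumerate}
\item[(a)] There are $b_1>1$ and $A_1$ such that, if a flow is not low at any time up to $t$, then $\int_v^t\beta(f)\ge b_1(t-v)-A_1$ for all $v\le t$.
\item[(b)] For all $M$ and $\delta>0$ there is an integer $A_2$ with the following property. By time $A_2$, a flow with initial mean at most $M$ has been low, or has been within $\delta$ of $\pi_-$ or $\pi_+$ at an integer time.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $f_0<f_-$ and $b_1$ with $1<b_1<\beta(f_0)$. By Lemma~\ref{lem:descent}, each subinterval of $[0,t]$ of length $A$ contains a time at which $\beta(f)>\beta(f_0)$. Cut $[v,t]$ into such intervals and a remainder. By Lemma~\ref{lem:flat}, $\beta(f)$ drops below $b_1$ on only boundedly many of them. This proves (a).

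For (b), suppose that the flow is not low up to time $A_2$. By (a), \eqref{eq:lindley} and \eqref{eq:mgf}, its mean stays below $M+C$. Let $A$ be a large integer. If $A_2$ is large enough, Lemma~\ref{lem:flat} gives an integer interval of length $A$ on which $f$ is within $A^{-2}$ of a constant $\hat f$. By (a), $\beta(\hat f)\ge\frac12(1+b_1)$. Couple with the queue of intensity $\beta(\hat f)$ and use Lemma~\ref{lem:link}(b): at the end of the interval, the flow is within $C/A$ of $\pi_{\beta(\hat f)}$. Thus $|p(\hat f)-\hat f|\le C/A$, so $\hat f$ is close to $f_-$ or $f_+$.
\end{proof}

\subsection{Estimates for the Network}

\begin{lem}\label{lem:apriori}
There is a $b_2>1$ such that, for every $a>0$, there are $z$ and $M\ge7$ for which the following hold.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-an}$, we have $\int_0^t\beta(\varphi(X))\ge b_2t-z$ for all $t\le\tau$.
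\item[(b)] If $t\ge CK$ or $\bar Y^0\le7$, then $\P(\tau>t,\ \bar Y^t>M)\le e^{-an}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $1<b_2<b'<b_1$. Call a time interval of length $A$ \emph{bad} if the network avoids $\fS$ on it and has average intensity below $b'$. For large $A$, Lemmas~\ref{lem:lln} and~\ref{lem:flow}(a) bound the probability of this by $e^{-cn}$, whatever the past. Suppose that (a) fails at a time $t\in[jA,(j+1)A)$, with $z\ge b_2A$. Then $j+1\ge z/(b_2A)$, and at least $(1-b_2/b')j$ of the first $j$ intervals are bad. For given $j$ this has probability at most $2^je^{-c'jn}$. Summing over $j$ proves (a) for large $z$.

Now count intervals backwards from a fixed $t$. The same argument shows that the event
\[
F=\bigl\{\textstyle\int_v^t\beta(\varphi(X))\ge b_2(t-v)-z\text{ for all }v\le t\bigr\}
\]
has $\P(\tau>t,F^c)\le\frac12e^{-an}$. Bound each $b_2^{Y_i^t/2}$ by the sum over the terms in \eqref{eq:lindley}, and expand the product over $i$. Each resulting term $\prod_ib_2^{S_{i,j_i}/2}$ has mean $1$ after multiplication by
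\[
\exp\Bigl(-\sum_i\Bigl[(b_2^{1/2}-1)(t-j_i)-(1-b_2^{-1/2})\int_{(j_i+1)\wedge t}^t\beta(\varphi(X))\Bigr]\Bigr),
\]
since this product is an exponential martingale. On $F$, the multiplier is at least $\prod_iC^{-1}e^{\gamma_{b_2}(t-j_i)}$. Hence
\[
\E\bigl[b_2^{n\bar Y^t/2};F\bigr]\le\prod_iC\bigl(1+b_2^{Y_i^0/2}e^{-\gamma_{b_2}t}\bigr)\le (C')^n
\]
under either hypothesis of (b). Markov's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:girsanov}
Let $f:[0,T]\to[0,1]$ be a step function, and let $F$ be a set of trajectories on which $\|\varphi-f\|_{L^2[0,T]}\le\eps$. Let $\P$ and $\P'$ be, in either order, the laws of the network and of the Erlang system with intensity $\beta(f)$, started from the same state. For all $q>1$,
\[
\P(F)\le\P'(F)^{1-1/q}\exp(C_q\eps^2n),
\]
where $C_q$ does not depend on $T$.
\end{lem}

\begin{proof}
Let $b,b'\in[\alpha,\frac32\alpha]$ be the two intensities and let $D=d\P/d\P'$. Then
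\[
D^q\exp\Bigl(-n\int_0^T(1-\varphi)\bigl(b^q(b')^{1-q}-qb+(q-1)b'\bigr)dt\Bigr)
\]
has $\P'$-mean $1$, and the integrand is at most $C_q(b-b')^2$. Apply H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:push}
For small $\eps$ there is an $A$ such that $\P_x(\tau\le A)\ge\frac12e^{-6\sqrt\eps n}$ whenever $\mu(x)\in\fN_\eps$.
\end{lem}

\begin{proof}
Put $f_0=f_--\eps$ and $T=\eps^{-1/2}$, and run $U$ from $x$ with intensity $\beta(f_0)$. The probability that a queue is at $0$ at a given time decreases with its initial value, and $\pi_-$ is stationary at the larger intensity $\beta(f_-)$. So $\E\varphi(U^t)\le f_-+\eps+o(1)$, and whp $\varphi(U)\le f_-+2\eps$ on $[0,T]$. Comparison with the queue started from $0$ also gives, whp,
\begin{equation}\label{eq:push}
\mu(U^T)[0,y]\le\pi_{\beta(f_0)}[0,y]+Ce^{-cT}\quad\text{for all }y,
\end{equation}
with $c$ and $C$ independent of $\eps$. Independently of $U$, with probability at least $e^{-6\eps Tn}$, no arrival point before time $T$ has its mark in $(\beta(f_0),\beta(f_-+2\eps)]$. Then $X\le U$ on $[0,T]$, so \eqref{eq:push} holds for $X^T$.

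Start the flow from $\mu(X^T)$. Until $f$ reaches $f_0$, we have $f(t)\le p(f_0)+Ce^{-cT}$. This is less than $f_0$, because $f_-$ is at most a double root and so $f_0-p(f_0)\ge c\eps^2$. Thus $f<f_0$ forever, and Lemmas~\ref{lem:lln} and~\ref{lem:descent} finish the proof.
\end{proof}

\subsection{Proof of Escape Theorem}\label{sec:escape:proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}(a)]
We may assume that $\Gamma<\infty$. Take an $\eps$-escape $(f,\sQ)$ with entropy at most $\Gamma+\eps$. Suppose first that $\mu(x)$ is within $2\delta$ of $\pi_+$, where $\delta\le\eps$ is small in terms of this escape. For each $y\le1/\delta$, select as many links of vacancy $y$ as possible, up to $n\pi_+(y)$. Give them independent noises with law $\sQ(\,\cdot\mid y)$. This change of law has relative entropy at most $(\Gamma+\eps)n$, and only $o_\delta(1)n$ links are not selected.

Under the new law, whp the Erlang system with intensity $\beta(f)$ has $\|\varphi-f\|_{L^2}\le2\eps$ and ends in $\fN_{2\eps}$. This follows from the law of large numbers and Lemma~\ref{lem:link}(a), which persists under $\sQ\ll\pi_+\otimes\sP$. By \eqref{eq:ent} and Lemma~\ref{lem:girsanov}, the network therefore reaches $\fN_{2\eps}$ with probability at least $e^{-(\Gamma+o_\eps(1))n}$.

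Take $M$ from Lemma~\ref{lem:apriori}, with $a=\Gamma+2\eta$. From any state with $\bar Y\le M$, whp the network soon hits $\fS$ or comes within $2\delta$ of $\pi_-$ or $\pi_+$, by Lemmas~\ref{lem:lln} and~\ref{lem:flow}(b). Combine this with the last paragraph and Lemma~\ref{lem:push}. If $\eps$ is small, we get $\P_x(\tau\le A)\ge e^{-(\Gamma+\eta/2)n}$ for some $A$ and all such states. Make attempts at the times $CK+jA$, for $j<e^{(\Gamma+\eta)n}/A-1$. By Lemma~\ref{lem:apriori}(b), whp $\bar Y\le M$ at all of these times which precede $\tau$. So whp some attempt succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}(b)]
Choose $\eps$ and $a'$ with $a<a'<\Gamma_{3\eps}$. Take $\eps_0$ so small that $\mu(x)\in\fN_\eps$ for all $x\in\fS$. The hitting time $\tau'$ of $\fN_\eps$ is then at most $\tau$. Take $z$ and $M$ from Lemma~\ref{lem:apriori}. Call $x$ \emph{central} if $\bar Y\le M$ and $\mu(x)$ is within $2\delta$ of $\pi_+$. We claim that there is a $\delta\in(0,\eps/2)$ such that, for every fixed $T$,
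\begin{equation}\label{eq:central}
\P_x(\tau'\le T)\le C_Te^{-an}\quad\text{for all central }x.
\end{equation}
It is essential that $\delta$ does not depend on $T$.

\emph{Step 1: reduction to one queue.} Let $\delta'=\delta/(1+T)$. Cut $[0,T]$ into cells of length $\Delta$. The probability that more than $\delta'n$ links have a noise point in a given cell is at most $2^n(C\Delta)^{\delta'n}$, which is below $e^{-an}$ for small $\Delta$. Discard these events and the exceptional event of Lemma~\ref{lem:apriori}(a). If $\tau'\le T$, there are then a grid time $T'$ and a function $f$, constant on cells and with values in $\delta'\mathbb Z\cap[0,1]$, such that
\begin{equation}\label{eq:drift}
\textstyle\int_0^t\beta(f)\ge b_2t-z-1\quad\text{for all }t\le T',
\end{equation}
and such that the event $F=\{|\varphi-f|\le2\delta'\text{ on }[0,T'],\ \mu(X^{T'})\in\fN_{2\eps}\}$ occurs. There are boundedly many pairs $(T',f)$. So it suffices to rule out $\P_x(F)\ge e^{-an}$ for a pair which satisfies \eqref{eq:drift}.

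Suppose that this bound holds. For small $\delta$, Lemma~\ref{lem:girsanov} shows that $F$ has probability at least $e^{-a'n}$ for the Erlang system with intensity $\beta(f)$. Condition that system on $F$, and let $\sQ_0$ be the law of the initial vacancy $y$ and the noise of a uniformly chosen link. Relative entropy is convex, and superadditive with respect to product measures. Hence $H(\sQ_0\,|\,\mu(x)\otimes\sP)\le a'$. Under $\sQ_0$, the link is full at time $t$ with probability within $2\delta'$ of $f(t)$. Its final law lies in the convex set $\fN_{2\eps}$. By \eqref{eq:ent}, replacing the link by the queue changes these laws by $o(1)$.

\emph{Step 2: correcting the initial law.} Couple $y'\sim\pi_+$ maximally with $y$, conditionally independently of the noise. The extended law $\sQ_1$ still has entropy at most $a'$ relative to the law in which the noise is independent of $(y,y')$. So the law $\sQ$ of $y'$ and the noise has $H(\sQ\,|\,\pi_+\otimes\sP)\le a'$.

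Let $\sigma$ be the time at which the queues from $y$ and $y'$ coalesce, capped at $T'$. With independent noise, \eqref{eq:mgf} and \eqref{eq:drift} give $\P(\sigma>t\mid y,y')\le Cb_2^{(y+y')/2}e^{-\gamma_{b_2}t}$. Apply \eqref{eq:ent} with $Z=\frac12\gamma_{b_2}\sigma-\frac12(y+y')\log b_2$. This gives $\E_{\sQ_1}\sigma\le C'$, with $C'$ independent of $T$ and $\delta$. At time $t<T'$, the laws of the two queues differ by at most $\min\{2\delta,\sQ_1(\sigma>t)\}$, and the square of this has integral at most $2\delta C'$. At time $T'$ they differ by at most $2\delta$. So for small $\delta$ the pair $(f,\sQ)$ is a $3\eps$-escape. This contradicts $a'<\Gamma_{3\eps}$ and proves \eqref{eq:central}.

\emph{Step 3: long times.} Start from a central state with $\bar Y\le7$. One exists, since $f_+\ge(4-\sqrt{10})/6>\frac18$ and so $\pi_+$ has mean below $7$. Consider any state with $\bar Y\le M$. By Lemmas~\ref{lem:lln} and~\ref{lem:flow}(b), except with probability $e^{-cn}$, within time $A_2$ the network enters $\fN_\eps$ or is within $2\delta$ of $\pi_+$ at an integer time. Put $T=\lceil a/c\rceil A_2$ and let $t\ge T$ be an integer. By Lemma~\ref{lem:apriori}(b) and the Markov property, the probability that $\tau'>t$ but the state is central at no integer time in $[t-T,t]$ is at most $Ce^{-an}$. With \eqref{eq:central}, this gives $\P(t<\tau'\le t+1)\le Ce^{-an}$. Also $\P(\tau'\le T)\le Ce^{-an}$. Sum over $t$.
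\end{proof}

\begin{proof}[Finiteness and Positivity of $\Gamma$]
Fix $\eps$ as in Lemma~\ref{lem:push}. From any state, suppressing all arrival points for a bounded time leads whp to $\fN_\eps$. So $\tau$ occurs in bounded time with probability at least $e^{-Cn}$, where $C$ does not depend on $\eps_0$. Repeating this and comparing with (b) gives $\Gamma\le C$.

Let $\alpha>\alpha_c$ and $f'\in(f_-,f_+)$. As in \cite{OT}, take stationary Erlang systems $L\le U$ with intensities $\beta(f')$ and $\frac32\alpha$, and let $X^0=L^0$. We have $p(f')>f'$ and $p(\frac12)<\frac13$. By Lemma~\ref{lem:conc}, whp $f'\le\varphi(L)\le\varphi(X)\le\varphi(U)\le\frac12$ for a time $e^{cn}$. Now (a), with $K=n$ and $\eps_0<f'$, gives $\Gamma\ge c$.
\end{proof}

\section{Mixing with Slow Arrivals: $\alpha<1$ and Low Blocking}

We return to real time. We show that, once $\fS$ has been hit, mixing takes time about $\frac12\log(nK)$.

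\subsection{Burn-In Phase}

Let $\rho(k)=r^{K-k}$. For $b\le\alpha'$,
\begin{equation}\label{eq:rho}
\cQ_b\rho(k)\le(1-r)(bK/r-k)\rho(k)\le-cK\rho(k)+e^{-cK},
\end{equation}
as one sees by splitting at $k=\frac12(1+\alpha'/r)K$. A jump of link $j$ changes $\Psi$ by at most $C\rho(x_j)/n$. Using $e^v\le1+v+v^2$ for $|v|\le1$, we obtain a $c_0>0$ such that
\begin{equation}\label{eq:expPsi}
\cL e^{B\Psi}\le Be^{B\Psi}\bigl(-c_0K\Psi+e^{-c_0K}\bigr)\quad\text{whenever }\Psi\le2\eps_0\text{ and }0\le B\le c_0n.
\end{equation}
Let $\zeta$ be the first time at which $\Psi>2\eps_0$. The right-hand side of \eqref{eq:expPsi} is at most $Be^{B\eps_0}e^{-c_0K}$. Optional stopping for $e^{B\Psi}-1$, with $B=c_0n$, gives
\begin{equation}\label{eq:exit}
\P_x(\zeta\le T)\le e^{-cn}\bigl(\Psi(x)+Te^{-c_0K}\bigr)\quad\text{for }x\in\fS.
\end{equation}
Let $\fD=\{x:\Psi(x)\le e^{-c_1K}\}\subseteq\fS$, for a small constant $c_1>0$.

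\begin{lem}\label{lem:deep}
Uniformly in $x\in\fS$ and $1\le t\le e^{cKn}$, we have $\P_x(X^t\in\fD)\to1$.
\end{lem}

\begin{proof}
Let $U$ start from $x$ with intensity $\alpha'$. By \eqref{eq:exit}, whp $X\le U$ up to time $1$. By \eqref{eq:rho}, $\E\rho(U_j^v)\le e^{-cK}$ for $v\ge1$. Counting jumps into $K$, a given link of $U$ is full at some time in $[v,v+1]$ with probability at most $CKe^{-cK}$. So $\varphi(U)$ exceeds $2\eps_0$ on this interval with probability at most $2^n(CKe^{-cK})^{2\eps_0n}$. By a union bound, whp $X\le U$ up to time $e^{c'Kn}$. Apply Markov's inequality to $\Psi(U^t)$.
\end{proof}

\subsection{Upper and Lower Bounds}

\begin{prop}\label{prop:low:upper}
There is a $\delta=e^{-cK}$ such that, for all $x\in\fD$ and $1\le T\le n+K$,
\[
\|P_T(x,\cdot)-P_T(0,\cdot)\|_{\TV}\le C\sqrt{nK}\,e^{-(1-\delta)T}+o(1).
\]
\end{prop}

\begin{proof}
Let $B$ be a large constant. Every filling multiplies $e^{B\Psi}$ by the same factor, which is at most $2$. The proportion of links at $K-1$ is at most $\Psi/r$. So, by Lemma~\ref{lem:tangent}(b) and \eqref{eq:expPsi}, before time $\zeta$ the drift of $\|u\|^2e^{B\Psi}$ is at most
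\[
\bigl(-2+CK\Psi-Bc_0K\Psi+Be^{-c_0K}\bigr)\|u\|^2e^{B\Psi}\le-2(1-\delta)\|u\|^2e^{B\Psi}.
\]
For $\|u^0\|=1$, it follows that $\E[\|u^t\|^2;t<\zeta]\le Ce^{-2(1-\delta)t}$ and $\E\|u^{T\wedge\zeta}\|^2\le C$. Stop the martingale of Lemma~\ref{lem:tangent}(a) at $t\wedge\zeta$ and average over $t\in[T-1,T]$. Cauchy--Schwarz, Lemma~\ref{lem:tangent}(c) and \eqref{eq:exit} give, for $y\in\fD$ and $0\le h\le1$,
\[
\|\nabla P_Th(y)\|\le CK^{-1/2}e^{-(1-\delta)T}+C\sqrt{n\P_y(\zeta\le T)}\le CK^{-1/2}e^{-(1-\delta)T}+e^{-c(n+K)}.
\]
Now let $Z_j\sim\mathrm{Bin}(x_j,\theta)$ independently, so that $Z\in\fD$. For any $g$,
\[
\frac d{d\theta}\E g(Z)=\E\sum_j\frac{x_j-Z_j}{1-\theta}\nabla_jg(Z),\qquad\text{and}\qquad \E\Bigl(\frac{x_j-Z_j}{1-\theta}\Bigr)^2\le K^2+\frac K{1-\theta}.
\]
Hence $|g(x)-g(0)|\le3K\sqrt n\max_{\fD}\|\nabla g\|$. Take $g=P_Th$.
\end{proof}

\begin{prop}\label{prop:low:lower}
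For all $\alpha<1$ and $\eps\in(0,1)$, we have $\tmix(\eps)\ge(\frac12-e^{-cK})\log(nK)-C_\eps$.
\end{prop}

\begin{proof}
Form $\lfloor n/2\rfloor$ pairs. Start each $i'$ at $\lfloor K/2\rfloor$ and all other links at $0$; this state is in $\fS$. Put $\psi=1-\rho$, $\phi(k)=\sum_{l<k}\psi(l)$ and $a(k,k')=\phi(k')-\phi(k)$. Since $\psi(K)=0$, for $k<K$ and $b\le\alpha'$ we have
\[
\cQ_b\phi(k+1)-\cQ_b\phi(k)=\cQ_b\psi(k)-\psi(k)\ge-(1+\delta)\psi(k),
\]
with $\delta=e^{-cK}$, by \eqref{eq:rho}. Pairs which have not met keep their order. So before time $\zeta$, the quantity $R$ of Lemma~\ref{lem:pairs} has drift at least $-(1+\delta)R$. It starts above $cnK$, and its martingale part has variance rate at most $CnK$. Fix $v$ and define $t$ by $(1+\delta)t=\frac12\log(nK)-v$. Whp $\zeta>t$, and then
\[
R\ge ce^v\sqrt{nK}-Z,\qquad\text{where }\E Z^2\le CnK.
\]
The two links of a pair have the same intensity, so $D=X_{i'}-X_i$ satisfies $\cL D^2\le-2D^2+CK$. As $t\ge\frac12\log K$, we get $\E\sum_ia_i^2\le CnK$. Lemma~\ref{lem:pairs} now gives $d(t)>\eps$ if $v$ is large.
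\end{proof}

\subsection{Proof of Main Theorem for $\alpha<1$}\label{sec:low:end}

Suppose that, from every state, $\fS$ is hit whp by a time $t_1\le e^{Cn}$. By Lemma~\ref{lem:deep}, the network is whp in $\fD$ at time $t_1+1$. In particular $\Pi(\fD)\to1$. Proposition~\ref{prop:low:upper} then gives
\[
\tmix(\eps)\le t_1+(\tfrac12+e^{-cK})\log(nK)+C_\eps.
\]
If $\alpha<\alpha_c$, we may take $t_1=1$, by Lemma~\ref{lem:descent} with $f_0=\frac12$. Proposition~\ref{prop:low:lower} is the matching lower bound.

If $\alpha_c\le\alpha<1$, we may take $t_1=C+K^{-1}e^{(\Gamma+\eta)n}$, by Theorem~\ref{thm:escape}(a). Since $\Pi(\fS)\to1$, part (b) gives $\tmix(\eps)\ge K^{-1}e^{(\Gamma-\eta)n}$; this bound is trivial when $\Gamma\le\eta$. A convex combination of it and Proposition~\ref{prop:low:lower}, with weights $\frac1n$ and $1-\frac1n$, completes the proof.\qed

\section{Mixing with Fast Arrivals: $\alpha>1$ and High Blocking}

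Write $T_0=\log\frac\alpha{\alpha-1}$ and $\ell=(\log n)/K$.

\subsection{Burn-In Phase}

\begin{prop}\label{prop:burn}
Let $\delta>0$ be small and $t_0=T_0+\delta$. There are Erlang systems $L\le U$, each with identically distributed links, whose intensities after $t_0$ are constants $b\le b'$ within $\delta$ of $b_*$, and which have the following properties.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-cn}$, the network lies between $L$ and $U$ at time $t_0$. On the same event, for a further fast time $n^2$, both $\varphi(L)$ and $\varphi(U)$ are within $\delta$ of $f_+$, and every copy of the network which is between $L$ and $U$ at time $t_0$ remains so.
\item[(b)] For $t\ge t_0$, we have $\P(L_j^t\le K-y)\le e^{-cy}+e^{-c\min\{K,n\}}$. If $K\le n$, then also $\P(L_j^{t_0}\le k)\le C\sqrt K\,\P(\Poi(K)\le k)$ for all $k$.
\end{enumerate}
\end{prop}

\begin{proof}
The iterated images of $J_0=[0,1]$ under $p$ decrease to an interval $J$ with $p(J)=J$. We have $|p'(f)|\le2|1-2f|/\alpha$, so $J=\{f_+\}$ if $\alpha>2$. If $\alpha\le2$, then $p\le\frac23$, $p(f)>f$ for $f\le\frac14$, and $p>\frac14$ on $[\frac14,\frac34]$. Hence $J\subseteq(\frac14,\frac23]$, where $|p'|<1$, and again $J=\{f_+\}$. Let $J_{i+1}$ be the closed $2\eta$-neighbourhood of $p(J_i)$ in $[0,1]$. These intervals are nested and contain $f_+$. We can choose $k$, and then $\eta>0$, so that $J_k$ and $\beta(J_k)$ have length at most $\delta$.

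Start $L$ empty and $U$ full. In stage $i$, give them intensities $\min\beta(J_i)$ and $\max\beta(J_i)$. Stage $k$ starts at $t_0$, stages $1,\dots,k-1$ have fast length $A$, and stage $0$ is the time before these. Until it is first full, a link of $L$ agrees with an uncapped link. After time $T_0+\delta/2$, the latter is Poisson with mean at least $(1+c)K$. Once it has been full, the link dominates a stationary link of intensity $\alpha$. Since $\varpi_\alpha(k)\le C\sqrt K\,\P(\Poi(K)=k)$, this proves (b). It also shows that $L$ has bounded mean vacancy after time $T_0+\delta/2$.

At a time $t$ in stage $i\ge1$, both intensities have been in $\beta(J_{i-1})$ for fast time $A$. If $A$ is large, Lemma~\ref{lem:link} puts $\E\varphi(L^t)$ and $\E\varphi(U^t)$ within $\eta$ of $p(J_{i-1})$. By Lemma~\ref{lem:conc}, $\varphi(L)$ and $\varphi(U)$ stay in $J_i$, so the domination persists. In stage $0$ it is automatic. This proves (a).
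\end{proof}

\subsection{Upper Bound via the Tangent Process}

\begin{prop}\label{prop:high:upper}
Fix $\eta>0$ and let $s=\Lambda^{-1}(\ell+\eta(1+\ell))$. If $\delta$ is small, then $d(t_0+s+1/K)\to0$.
\end{prop}

We need three lemmas. The first says that recycled mass is subcritical.

\begin{lem}\label{lem:sub}
For all $\alpha\ge1$, the number $\kappa_*=|\beta'(f_+)|/\beta(f_+)$ satisfies $\kappa_*(b_*^{-1/2}+b_*^{-1})<1$.
\end{lem}

\begin{proof}
With $v=b_*^{-1/2}=\sqrt{1-f_+}\le2^{-1/4}$, the claim reads $2|2v^2-1|v(1+v)<1+2v^2(1-v^2)$. If $v^2\le\frac12$, then $2(1-2v^2)v<0.55$ and $1+v<1.71$, so the left side is below $1$. If $v^2\ge\frac12$, the left side increases in $v$ and the right side decreases. At $v=2^{-1/4}$ they equal $1.28\ldots$ and $\sqrt2$.
\end{proof}

In the rest of this subsection, time is measured from $t_0$. Since $|\Lambda_b(s)-\Lambda(s)|\le o_\delta(1)(1+s)$, we may assume that $\Lambda_b(s)\ge\ell+\frac12\eta(1+\ell)$. In the next two lemmas we assume that $K\le\log^3n$. Then $Ks\le C\log^3n$, and both $K$ and $e^s$ are $n^{o(1)}$. Put $m=m_b$ and $w=\varpi_b^{-1/2}\ge1$. Stirling's formula gives $w(k)=n^{o(1)}e^{KV_b(k/K)/2}$. Define
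\[
G(t)=\exp\bigl(-KI_{m(t\wedge s_b)}(1)-K\gamma_b(t-s_b)_+\bigr).
\]
The derivative of $I_{m(t)}(1)$ is $(1-1/m)(b-m)\le\gamma_b$. Also $m(s_b)=\sqrt b$, and $2I_{\sqrt b}-V_b$ is minimised at $1$. Therefore
\begin{equation}\label{eq:G}
G((t-v)_+)\le e^{\gamma_bKv}G(t),\qquad\Lambda_b(t)\le2\gamma_bt,\qquad G(t)=e^{-K\Lambda_b(t)/2}\ \text{ for }t\ge s_b.
\end{equation}
Let $\sigma_j(t)$ be the supremum of the times in $[0,t]$ at which $L_j$ is full, or $0$ if there are none.

\begin{lem}\label{lem:single}
Let $t\le s$. Then
\begin{align*}
\E[G(\sigma_j(t));L_j^t=k]&\le n^{o(1)}e^{-KI_{m(t)}(k/K)}&&\text{if }t\le s_b,\\
\E[G(\sigma_j(t))w(L_j^t)]&\le n^{o(1)}G(t)&&\text{if }t\ge s_b.
\end{align*}
In particular, the probability that $L_j$ is never full in $[0,t]$ is at most $n^{o(1)}G(t)$.
\end{lem}

\begin{proof}
The first bound is clear for $k=K$. For $k<K$, decompose according to $\sigma_j(t)$. By Proposition~\ref{prop:burn}(b), paths which are never full contribute at most $C\sqrt K\,\P(\Poi(Km(t))\le k)$. The others contribute at most $\int_0^tKG(v)\hat P_{t-v}(K-1,k)\,dv$, where $\hat P$ is the kernel of the uncapped link. By Stirling's formula, $G(v)\le C\sqrt K\,\P(\Poi(Km(v))=K-1)$. So by Chapman--Kolmogorov the integrand is at most $CK^{3/2}\P(\Poi(Km(t))=k)$. Chernoff's bound completes this case.

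The second bound at $t=s_b$ follows by summing the first against $w$. For $k<K$,
\[
\cQ_bw(k)/w(k)=\sqrt{bK}\bigl(\sqrt{k+1}+\sqrt k\bigr)-bK-k\le1-\bigl(\sqrt{bK}-\sqrt{k+1}\bigr)^2\le1-\gamma_bK.
\]
Decomposing according to the last full time after $s_b$, the expectation at time $t$ is thus at most
\[
G(t)+n^{o(1)}G(s_b)e^{(1-\gamma_bK)(t-s_b)}+\int_{s_b}^tK\sqrt b\,G(v)e^{(1-\gamma_bK)(t-v)}dv\le n^{o(1)}G(t).
\]
The final claim holds because $G(0)=1$ and $I_m(q)\ge I_m(1)$ for $q\le1\le m$.
\end{proof}

Let $x$ be the initial state of the network. Put $n_j=|\{i:x_i=x_j\}|$ and $N_j(y)=|\{i:x_i=x_j,\ y_i=y_j\}|$.

\begin{lem}\label{lem:class}
With probability at least $1-e^{-\log^4n}$, we have $N_j(y)\ge n^{-C_0\delta}n_j\varpi_b(y_j)$ for all $j$ and all $y$ with $L^s\le y\le U^s$. The constant $C_0$ does not depend on $\delta$.
\end{lem}

\begin{proof}
As $N_j\ge1$, we need only consider loads $k$ with $n\varpi_b(k)\ge1$. For these, \eqref{eq:G} gives $(K-k)\log b\le\log n\le2\gamma_bKs$. Since $(b-1)\log b\ge4\gamma_b$, the time $v=\frac32(K-k)/((b-1)K)$ is at most $s$. By Lemma~\ref{lem:link}(b,c), a link of intensity $b$ started from $k$ is full at time $v$ with probability at least $\frac13(1-1/b)$. By reversibility, it goes from $K$ to $k$ in time $v$ with probability at least $c\varpi_b(k)$.

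The link $L_i$, and hence $U_i$, is full at time $s-v$ with probability at least $c$. Independently of $L_i$, no arrival point of link $i$ during $[s-v,s]$ has its mark in $(b,b']$, with probability $e^{-(b'-b)Kv}\ge n^{-C_1\delta}$. Thus $\P(L_i^s=U_i^s=k)\ge cn^{-C_1\delta}\varpi_b(k)$, independently over $i$. For each initial load and each $k$, apply Chernoff's bound if the expected number of such links exceeds $\log^5n$. Otherwise use $N_j\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high:upper}]
\emph{Step 1: set-up.} Let $h$ be the indicator of the set on which $P_{t_0+s+1/K}(x,\cdot)$ exceeds $\Pi$, and let $g=P_{1/K}h$. Both functions are invariant under the permutations of links which fix $x$. So Lemma~\ref{lem:tangent}(c) gives
\begin{equation}\label{eq:sym}
|\nabla_jg(y)|\le CN_j(y)^{-1/2}.
\end{equation}
Run copies of the network from $x$ and from $\Pi$ through the burn-in. Join the two resulting states by a shortest path, which has at most $K$ edges in each coordinate. For each edge $e=(y,y^{i+})$, run a network $X^e$ from $y$, with the common noise. Let $u^e$ be its tangent process, started from unit mass on link $i$. By Lemma~\ref{lem:tangent}(a), the distance to be bounded is at most
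\begin{equation}\label{eq:target}
\E\textstyle\sum_e\sum_j|u_j^{e,s}|\,|\nabla_jg(X^{e,s})|.
\end{equation}
By Lemma~\ref{lem:tangent}(b,c), an event $F$ contributes at most $CnKe^{CKs}\P(F)^{1/2}$ to this. We shall always have $Ks\le C\log^3n$, so events of probability $O(e^{-\log^4n})$ can be ignored.

We may thus assume that every $X^e$ stays between $L$ and $U$. Then $n|\vartheta|\le\kappa$, where $\kappa=\kappa_*+o_\delta(1)$. Hence $|u^e|\le\bar u^e$, where $\bar u^e$ is defined like $u^e$, but without decay and with $\kappa/n$ in place of $\vartheta$. A filling returns at most a fraction $\theta=\kappa(1-f_++\delta)$ of the mass which it removes. By Lemma~\ref{lem:sub}, $\theta<1$.

\emph{Step 2: the case $K>\log^3n$.} As $d$ is decreasing, we may replace $s$ by the length of $\lceil A\log n\rceil$ rounds, each of fast length $A\log n$; this length is $o(1)$. Take $A$ large. By Proposition~\ref{prop:burn}(b), whp the path has at most $An\log n$ edges, and we restrict to this event at a cost $o(1)$. By the same bound and Lemma~\ref{lem:link}(b), every link of $L$ is full at some time in every round, with probability $1-O(n^{-2})$. In that case, each round multiplies $\|\bar u^e\|_1$ by at most $\theta$. In any case $\|\bar u^e\|_1\le1$. So \eqref{eq:target} is $o(1)$.

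\emph{Step 3: a renewal inequality.} From now on $K\le\log^3n$. Let $\tilde L$ be a stationary Erlang system of intensity $b$, with the common noise. Let $Z(v,t)$ and $\tilde Z(v,t)$ be the proportions of links of $L$ and of $\tilde L$ which are never full in $[v,t]$. Lemma~\ref{lem:link}(c) gives $Z(v,t)\le Z(0,t)+\tilde Z(v,t)$. Let $\tilde\tau$ be an independent copy of the first time at which a link of $\tilde L$ is full. Outside an event which can be ignored, for all $v\le t\le s$,
\begin{equation}\label{eq:Z}
Z(0,t)\le n^{o(1)}G(t)+n^{-3/4},\qquad\tilde Z(v,t)\le(1+\delta)\P(\tilde\tau>t-v)+n^{-3/4}.
\end{equation}
To see this, apply Lemma~\ref{lem:single} and Chernoff's bound on a grid of mesh $1/(nK)$. No cell of the grid contains more than $n^{1/8}$ noise points, outside a negligible event.

Let $\Phi$ be the measure on $(0,s]$ which records the mass removed at fillings, summed over all the $\bar u^e$ and divided by $nK$. Its total mass is at most $1/(1-\theta)$. Put $F(t)=\Phi(t,s]$. Mass placed on link $j$ at time $v$ is removed at most once. It is removed after time $t$ only if $L_j$ is never full in $[v,v\vee t]$. Therefore
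\[
F(t)\le Z(0,t)+\kappa\int Z(v,v\vee t)\,\Phi(dv).
\]
Write $\bar G=G+n^{-3/4}$. By \eqref{eq:Z} and Fubini's theorem,
\[
F(t)\le n^{o(1)}\bar G(t)+(1+\delta)\kappa\,\E_{\tilde\tau}\bigl[F((t-\tilde\tau)_+);\tilde\tau>0\bigr].
\]
By Lemma~\ref{lem:link}(b), $\E[e^{\gamma_bK\tilde\tau};\tilde\tau>0]\le\sum_{y\ge1}\pi_b(y)b^{y/2}=b^{-1/2}+b^{-1}$. So \eqref{eq:G} gives
\[
\sup F/\bar G\le n^{o(1)}+(1+\delta)\kappa(b^{-1/2}+b^{-1})\sup F/\bar G.
\]
For small $\delta$, Lemma~\ref{lem:sub} now yields $F\le n^{o(1)}\bar G$. Link $j$ holds only mass received since time $\sigma_j=\sigma_j(s)$. Hence
\[
\textstyle\sum_e\bar u_j^{e,s}\le K\mathbf 1\{\sigma_j=0\}+\kappa K\Phi[\sigma_j,s]\le n^{o(1)}\bigl(G(\sigma_j)+n^{-3/4}\bigr).
\]

\emph{Step 4: summation.} Let $\omega_j=\min\{1,n_j^{-1/2}w(L_j^s)\}$. As $w$ is decreasing, \eqref{eq:sym} and Lemma~\ref{lem:class} give $|\nabla_jg(X^{e,s})|\le Cn^{C_0\delta}\omega_j$ for every $e$. There are at most $K+1$ initial loads, so
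\[
\E\sum_jG(\sigma_j)\omega_j\le(K+1)\,\E\bigl[G(\sigma_1)\min\{n,\sqrt n\,w(L_1^s)\}\bigr]\le n^{o(1)}e^{-K(\Lambda_b(s)-\ell)/2}\le n^{o(1)-\eta/4}.
\]
For $s\ge s_b$, the middle inequality follows from Lemma~\ref{lem:single} and \eqref{eq:G}. For $s\le s_b$, that lemma bounds the contribution of load $qK$ by $n^{o(1)}\min\{e^{K(\ell-I)},e^{K(\ell-2I+V)/2}\}$, where $I=I_{m(s)}(q)$ and $V=V_b(q)$. One of $I$ and $2I-V$ is at least $\Lambda_b(s)$, which gives the inequality.

If $\sigma_j>0$, then $L_j^s\ge\tilde L_j^s$. So $\omega_j\le G(\sigma_j)\omega_j+n_j^{-1/2}w(\tilde L_j^s)$. Also $\E w(\tilde L_j^s)\le C$ and $\sum_jn_j^{-1/2}\le(K+1)\sqrt n$. Altogether, \eqref{eq:target} is at most $n^{C_0\delta+o(1)}(n^{-\eta/4}+n^{-1/4})+o(1)$. This tends to $0$ if $\delta$ is small.
\end{proof}

\subsection{Lower Bound via Links Which Never Fill}

\begin{lem}\label{lem:stay}
Let $b\in[1,2\alpha]$ and $\theta>0$, and put $\gamma_b=(\sqrt b-1)^2$. There is a $q_0<1$ with the following property, for any fixed $q_0<q<\xi<1$. A link of intensity at most $b$, started at or below $qK$, stays below $\xi K$ for time $\theta$ and ends at or below $qK$, with probability at least $e^{-\theta K(\gamma_b+\theta)}$.
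\end{lem}

\begin{proof}
By monotonicity, take intensity $b$ and initial load $\lfloor qK\rfloor$. Multiply the arrival rate by $z=\sqrt{q_0/b}$ and divide the departure rates by $z$. The fluid limit then relaxes monotonically towards $q_0$, so the event holds whp. The relative entropy is at most $\theta K(bI_1(z)+I_1(1/z))$. The bracket tends to $\gamma_b$ as $q_0\to1$, uniformly in $b$. Apply \eqref{eq:ent}.
\end{proof}

\begin{prop}\label{prop:high:lower}
Fix a small $\eta>0$. Then $d(T_0-\eta)\to1$. If $s\ge0$ satisfies $\Lambda(s)\le\ell-\eta(1+\ell)$, then $d(T_0+s)\to1$.
\end{prop}

\begin{proof}
Form $\lfloor\delta n\rfloor$ pairs. Start each $i'$ full and all other links empty. From this state run two Erlang systems. The first, $L'$, has intensity $\alpha$. The second, $U'$, has intensity $\alpha(1+4\delta)$ until time $T_0-\sqrt\delta$, then $\frac32\alpha$ until $t_0$, and then $b'$. For small $\delta$, the fluid limit of an initially empty link of $U'$ stays below capacity in the first period. So whp $\varphi(U')\le2\delta$ in that period. By Proposition~\ref{prop:burn}, whp $L'\le X\le U'$ at all the times used below, and $\Pi(\varphi\ge f_+-\delta)\to1$. This proves the first claim.

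For the second, put $t=t_0+s$ and $s_*=s_{b_*}$. Passing to a subsequence, increasing $s$ slightly and halving $\eta$, we may assume that $s$ is a constant in $[0,s_*]$, or that $s\ge s_*$. For constants $q\le\xi<1$, apply Lemma~\ref{lem:pairs} with $a(k,k')=\mathbf 1\{k\le qK\}-\mathbf 1\{k'\le qK\}$. Pairs which have not met have $a_i\ge0$. So $R$ is at least the binomial number of pairs with
\begin{equation}\label{eq:pair}
U_i'\le\xi K<L_{i'}'\ \text{ throughout }[0,t]\qquad\text{and}\qquad U_i'\le qK\ \text{ at time }t.
\end{equation}
By comparison with a stationary link, a full link of $L'$ stays above $\xi K$ for unit time and ends full with probability at least $c$. So the condition on $i'$ has probability at least $c^{t+1}$.

\emph{Case $s\le s_*$.} Let $Km(v)$ be the mean load of an uncapped, initially empty link with the intensity of $U'$. Its calls form a Poisson process, in which those present at time $t$ are independent of the rest. The number present equals $\lfloor qK\rfloor$ with probability $e^{-K(I_{m(t)}(q)+o(1))}$. Given this, by the law of large numbers, the load divided by $K$ converges uniformly on $[0,t]$ to
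\[
\chi(v)=m(v)z(v),\qquad\text{where }z(v)=1-(1-q/m(t))e^{v-t}.
\]
Consider first the limit $\delta=0$, in which $m(T_0)=1$ and $m(t)=m_{b_*}(s)$. Write $I=I_{m(t)}$ and $V=V_{b_*}$. Both $I$ and $2I-V$ decrease on $[0,m(t)^2/b_*]$. So the minimum defining $\Lambda(s)$ is attained at some $q\in[m(t)^2/b_*,1]$. For this $q$, we have $\chi\le m\le1$ on $[0,T_0]$. On $[T_0,t]$, the derivative $\dot\chi=b_*z-m$ decreases to $b_*q/m(t)-m(t)\ge0$, so $\chi\le q$ there. Lowering $q$ slightly makes $\max\chi<1$, and this persists for small $\delta$. Choose $\xi\in(\max\chi,1)$.

Given $\theta>0$, we can thus arrange that $\max\{I(q),2I(q)-V(q)\}\le\Lambda(s)+\theta$, and that whp $R\ge ne^{-K(I(q)+\theta)}$. Next, $\sum_ia_i^2$ is at most the number of links of $L$ with load at most $qK$ at time $t$. Split these according to whether they have been full since $t_0$. Proposition~\ref{prop:burn}(b) and Lemma~\ref{lem:link}(b,c) show that whp this number is at most $ne^{-K(\min\{I(q),V(q)\}-\theta)}$. Hence, whp,
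\[
R^2/(1+\textstyle\sum_ia_i^2)\ge\frac12e^{K(\ell-\Lambda(s)-4\theta)},
\]
which tends to infinity if $\theta$ is small.

\emph{Case $s\ge s_*$.} Use the previous construction up to time $t_0+s_*$, where the optimal $q$ is $1$ and $\Lambda(s_*)=2I(1)$. Then apply Lemma~\ref{lem:stay} repeatedly, rounding $s$ up to a whole number of blocks. For any $\theta'>0$, we can arrange that \eqref{eq:pair} has probability at least $e^{-K(\Lambda(s)/2+\theta'(1+s))}$. For small $\theta'$, we get $R\gg\sqrt n$ whp, while $\sum_ia_i^2\le n$.
\end{proof}

\subsection{Proof of Main Theorem for $\alpha>1$}\label{sec:high:end}

The function $\Lambda^{-1}$ is continuous and eventually linear; extend it by $0$ to negative arguments. Changing its argument from $\ell$ to $\ell\pm\eta(1+\ell)$ changes it by $o_\eta(1)(1+\ell)$. Also $T_0+\Lambda^{-1}(\ell)$ has order $1+\ell$. So the result follows from Propositions~\ref{prop:high:upper} and~\ref{prop:high:lower} on letting $\eta\to0$.\qed

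\section{Mixing with Critical Arrivals: $\alpha=1$}\label{sec:one}

Here $b_*=\sqrt2$, so $\gamma=(2^{1/4}-1)^2$. Only the burn-in needs a new idea, since the queue has no drift at intensity $1$.

\subsection{Burn-In Phase}

Times in this subsection are fast. Let $\fH_M=\{x:\bar Y\le M\}$.

\begin{lem}\label{lem:ignite}
There is an $M$ such that the mean hitting time of $\fH_M$ is at most $C(1+\overline{Y^2})$, from every state.
\end{lem}

\begin{proof}
Write $f=\varphi(x)$, and put
\[
D=1+12\bar Y,\qquad\Theta=\overline{e^{-Y/D}}\ge\tfrac{11}{12},\qquad\Delta=(f-\Theta p(f))_+,\qquad W=\overline{Y(Y-1)}+3D^2(1-\Theta).
\]
If $f\le\frac14$, then $p(f)\ge\frac{12}{11}f$ and so $\Delta=0$. The function $D^2(1-e^{-y/D})$ has $D$-derivative in $[0,2D]$ and bounded second derivatives. In particular $W$ increases in each vacancy, so we may bound its drift as if $K=\infty$.

The drift of $\overline{Y(Y-1)}$ is then $2(1-f)\beta(f)-4f(1-f)\bar Y$, and the first term is below $2.2$. The drift of $D$ is $12\beta(f)(f-p(f))\le18\Delta$. With $D$ frozen, the drift of $\Theta$ is
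\[
(e^{1/D}-1)\bigl((1-e^{-1/D})\Theta-\beta(f)(f-\Theta p(f))\bigr)\ge\Theta/D^2-3\Delta/D.
\]
The second-order terms from the jumps of $D$ total $O(1/n)$. So, for an absolute constant $C_1$,
\begin{equation}\label{eq:W}
K^{-1}\cL W\le-\tfrac12-4f(1-f)\bar Y+C_1D\Delta.
\end{equation}

We claim that, given $\eta>0$, there are $A$ and $M\ge8A$ such that, from any $x\notin\fH_M$,
\begin{equation}\label{eq:Delta}
\E\Delta\le5\eta\,\E f\qquad\text{and}\qquad\E[f(1-f)]\ge\tfrac13\E f\qquad\text{at time }A.
\end{equation}
Take $M\gg A'\gg A$, and let $\rho=\max\{\frac{11}{12},\mu(x)[0,A']\}$. In the flow from $\mu(x)$, mass which starts beyond $A'$ is unlikely to reach $0$ by time $A$. So the iteration in Lemma~\ref{lem:descent} applies from $f_0=\frac12$, with $\rho p$ in place of $p$. The map $\rho p$ is a contraction of $[\frac14,\frac12]$, uniformly in $\rho$. Hence, for large $A$, the value $f(A)$ exceeds its fixed point by as little as we wish. Since $M\gg A'$, we also have $\Theta\ge\rho-\eta/2$ at time $A$, except with probability $e^{-cn}$. By Lemma~\ref{lem:lln}, the event $F=\{\Delta>\eta\text{ or }f>\frac12\}$ at time $A$ has probability at most $e^{-cn}$.

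Next, $F$ implies $f>\frac14$. Run $L$ and $U$ from $x$ with intensities $1$ and $\frac32$. Cauchy--Schwarz for the likelihood ratio of a single link gives $\E\varphi(U^A)\le C(\E\varphi(L^A))^{1/2}\le C(\E f)^{1/2}$. By independence, $\P(\varphi(U^A)>\frac14)\le2^n(\E\varphi(U^A))^{n/4}$. Thus $\P(F)\le\min\{e^{-cn},(C\E f)^{n/8}\}=o(\E f)$, uniformly in $x$. Off $F$, we have $\Delta\le4\eta f$ and $f(1-f)\ge f/2$. This proves \eqref{eq:Delta}.

As $M\ge8A$, we have $\bar Y^A\in[\frac12\bar Y^0,2\bar Y^0]$, up to an additive error of mean $o(1)$. Let $\tilde W(x)=\E_xW(X^A)$. The generator commutes with the semigroup. So for small $\eta$, \eqref{eq:W} and \eqref{eq:Delta} give $K^{-1}\cL\tilde W\le-\frac14$ outside $\fH_M$. Since $0\le\tilde W\le C(1+\overline{Y^2})$, optional stopping completes the proof.
\end{proof}

\begin{lem}\label{lem:burn1}
Fix $M'\ge1$. For initial states in $\fH_{M'}$, the conclusions of Proposition~\ref{prop:burn} hold at some real time $t_0=O(1)$. Moreover, $\Pi(\fH_{M'})\ge1-C/M'-o(1)$, with $C$ independent of $M'$.
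\end{lem}

\begin{proof}
Run the queue from $\mu(x)$ for time $1$ at intensity $1$. The resulting law $\mu$ has mean at most $M'+1$, and $\mu(0)\ge c$. So, for small $f_0>0$, we have $\mu[0,y]\ge\frac34\pi_{\beta(f_0)}[0,y]$ for all $y$. Let the corresponding Erlang system $L'$ continue at intensity $\beta(f_0)$. From time $1$ on, it has $\E\varphi(L')\ge\frac34p(f_0)>f_0$, while a system of intensity $\frac32$ has $\E\varphi\le1-c$. By Lemma~\ref{lem:conc}, with probability at least $1-e^{-cn}$,
\begin{equation}\label{eq:lit}
X\ge L'\quad\text{and}\quad\varphi(X)\in[f_0,1-f_0]\qquad\text{throughout }[1,n^2].
\end{equation}
With the same probability, all vacancies at time $1$ are at most $y_0=\min\{K,\lceil2M'n\rceil\}$.

Repeat the proof of Proposition~\ref{prop:burn} from time $1$. Take $J_0=[f_0,1-f_0]$, which $p$ maps into its interior, and start every link of $L$ at vacancy $y_0$. Let stage $0$ last for time $Cy_0$; in this stage the domination is supplied by \eqref{eq:lit}. By Lemma~\ref{lem:link}(b), a link of $L$ has been full by the middle of this stage, except with probability $e^{-cy_0}$. The rest is unchanged, with $\beta(f_0)$ as the lowest intensity. Note that $L$ starts empty when $K\le n$.

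For the last claim, use cycles which start in $\fH_M$, run for time $n^2$, and then wait for $\fH_M$ again. By \eqref{eq:lindley} and \eqref{eq:mgf}, the system $L'$ has $\E\bar Y\le C$ and $\E\overline{Y^2}\le Cn$ at all times. By \eqref{eq:lit} with $M'=M$, so does the network up to time $n^2$. By Lemma~\ref{lem:ignite}, the wait has mean $O(n)$. So the mean time per cycle spent outside $\fH_{M'}$ is at most $Cn^2/M'+O(n)$. Apply the ergodic theorem.
\end{proof}

\subsection{Proof of Main Theorem for $\alpha=1$}

We return to real time. The intensity is at least $1$, so $\cL Y_j^2\le2K-2Y_j^2$. Hence $\E\overline{Y^2}\le2K$ at time $\frac12\log K$. By Lemma~\ref{lem:ignite}, $\fH_M$ is hit within a further time of bounded mean. The proof of Proposition~\ref{prop:high:upper} used $\alpha>1$ only through Proposition~\ref{prop:burn}. By Lemma~\ref{lem:burn1}, it applies from states in $\fH_M$, with an extra error $C/M'$ for the stationary copy. The strong Markov property gives
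\[
\tmix(\eps)\le\tfrac12\log K+O(1)+(1+o_\eta(1))\,\ell/(2\gamma)
\]
for each fixed $\eta>0$, as required.

For the lower bound, put $t_\pm=(\frac12\pm\eta)\log K$. Form $\lfloor n/K\rfloor$ pairs, start each $i'$ full and start all other links empty. Let $U'$ have intensity $1+4K^{-1/2}$ until $t_-$, then $\frac32$ until $t_+$, and then $b'$. Up to time $t_-$, an initially empty uncapped link is Poisson with mean at most $K-\frac12K^{1/2+\eta}$. Counting jumps into $K$, it reaches $K$ by then with probability at most $1/K$. So whp $\varphi(U')\le2K^{-1/2}$, and hence $X\le U'$, until time $t_-$. By Lemma~\ref{lem:burn1}, $\Pi(\varphi\ge f_+-\delta)\to1$. Therefore $d(t_-)\to1$.

Now let $s\ge0$ satisfy $2\gamma s\le\ell-2\eta(\log K+s)$, and put $t=t_++s$. Then $K\le\log n$ and $Kt=O(\log n)$. Lemmas~\ref{lem:ignite} and~\ref{lem:burn1} show that whp $X\le U'$ until time $t$. Let $L'$ have intensity $1$, and consider the event \eqref{eq:pair}. A stationary link of intensity $1$ is full with probability at least $cK^{-1/2}$, so the condition on $i'$ has probability at least $(cK^{-1/2})^{t+1}$. For the condition on $i$, apply Lemma~\ref{lem:stay} in each of the three periods. Since $\gamma_{3/2}<\frac14$, we can arrange that whp
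\[
R\ge n\exp\bigl(-K(\gamma s+\tfrac34\eta(\log K+s))\bigr)\gg\sqrt n.
\]
So $d(t)\to1$, by Lemma~\ref{lem:pairs}. If no such $s$ exists, then $\ell\le2\eta\log K$ and the bound $d(t_-)\to1$ suffices. Letting $\eta\to0$ completes the proof.\qed

\end{document}
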